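\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf e}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{A short proof of long range order for lattice dipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Giuliani's theorem that classical dipoles on $\ZZ^d$, $d\ge3$, are orientationally ordered at low temperature. By reflection positivity, electric charges placed on the walls of the unit cells cannot increase the partition function. One explicit choice of these charges produces an infrared bound of the same form as for the nearest neighbor ferromagnet. The argument uses neither the ground state energy nor the spin wave dispersion relation, and no lattice sum has to be evaluated.
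\end{abstract}

\maketitle

\section{Introduction}

Dipolar forces decay slowly and their sign depends on direction, so the order they produce is hard to predict. For the simple cubic lattice, Luttinger and Tisza \cite{LT} found that the energy favors columns of aligned dipoles, with adjacent columns pointing in opposite directions. A basic question is whether this staggered order survives at positive temperature.

The rigorous theory of dipoles includes the existence of the free energy in zero field \cite{Gr} and, recently, in an applied field \cite{J}, as well as correlation inequalities for dipole gases \cite{FP}. Long range order was studied by Fr\"ohlich and Spencer \cite{FS} by means of reflection positivity \cite{FSS,FILS}. They established it for dipoles with finitely many orientations. For freely rotating dipoles in $d\ge3$ they reduced it to a conjectured lower bound on the matrix $\hat W(p)-e_0$, where $\hat W$ is the Fourier transform of the interaction and $e_0$ is the ground state energy per site. Giuliani \cite{G} proved the conjecture, and so obtained the only proof of long range order known to us. That proof constructs the ground states and bounds the correlations by the inverse of $\hat W(p)-e_0$. It then uses chessboard estimates to compare plane waves with configurations of period four, computes the energies of these configurations, and shows by Poisson summation that two lattice sums of alternating sign are positive.

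In this paper we show that these steps can be omitted. We keep reflection positivity, Gaussian domination and the sum rule, but we change the perturbation used in Gaussian domination. In \cite{G} one shifts the spins, and this is what brings in $\hat W(p)-e_0$. We put external charges on the walls between the dipoles instead. Their potential can be prescribed cell by cell, and a product of elementary functions, supported on two adjacent cells, couples exactly to the difference of the two staggered spins. The infrared bound follows at once.

\section{Main results}

Let $L\ge2$ be an integer, let $\TT=\RR^d/2L\ZZ^d$, and let $\Lambda=\ZZ^d/2L\ZZ^d\subset\TT$. Each site $x\in\Lambda$ carries a unit vector $S_x\in\RR^d$. As in \cite{G}, the energy is
\begin{equation}\label{H}
H_\Lambda(S)=\sum_{x,y\in\Lambda}\sum_{i,j=1}^d S^i_x\,W_{ij}(x-y)\,S^j_y\;,\qquad
W_{ij}(x)=-\sum_{\substack{z\in x+2L\ZZ^d\\ z\ne0}}\partial_i\partial_jY(z)\;.
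\end{equation}
Here $Y$ is the Yukawa potential, that is, the kernel of $(-\Delta+\eps^2)^{-1}$ on $\RR^d$, and $\eps=\eps_\Lambda>0$ tends to zero, at any rate, as $L\to\infty$. We write $dS$ for the product of the uniform measures on the spheres, and $\langle\cdot\rangle$ for the expectation with weight proportional to $e^{-\beta H_\Lambda(S)}dS$. The staggered spins are the unit vectors $\sigma_x$ with components
\begin{equation}\label{sigma}
\sigma^j_x=s^j_x\,S^j_x\;,\qquad s^j_x=(-1)^{\sum_{l\ne j}x_l}\;.
\end{equation}

\medskip
\noindent{\bf Theorem 1 (Orientational long range order \cite{G}).}
{\it For every $d\ge3$ there is $\beta_d\in(0,\infty)$ such that, for all $\beta>\beta_d$,
\begin{equation}\label{LRO}
\liminf_{L\to\infty}\frac1{|\Lambda|^2}\sum_{x,y\in\Lambda}\langle\sigma_x\cdot\sigma_y\rangle\ \ge\ c_d(\beta):=1-\frac{\beta_d}\beta\ >\ 0\;.
\end{equation}}

An explicit $\beta_d$ is given in \eqref{betad}. In \cite{G} the left side is written as a limit. There, as here, what is proved is a lower bound in each finite volume, which passes to every limit point. We do not need the assumption of \cite{G} that $L$ is even.

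The next section contains the whole proof, including the reflection positivity that it requires. The Appendix, which is not needed for Theorem 1, recovers the Fr\"ohlich--Spencer conjecture from the same construction.

\section{Proof of Theorem 1}

\subsection{Dipoles as charges.}

We first write $H_\Lambda$ as an electrostatic energy. A {\it cell} is a closed unit cube centered at a site, and a {\it wall} is a $(d-1)$-dimensional face of a cell. A {\it charge} is a signed measure on $\TT$ given by a bounded volume density plus a bounded surface density on the walls. It is a {\it wall charge} if the volume density is zero. On the real Sobolev space $H^1(\TT)$ we use the scalar product
\[
D(u,v)=\int_\TT(\nabla u\cdot\nabla v+\eps^2uv)\;.
\]
By the trace theorem, a charge defines a continuous functional $\rho(v)=\int v\,d\rho$. So it has a unique {\it potential} $u_\rho\in H^1(\TT)$, with $D(u_\rho,v)=\rho(v)$ for all $v$. Put $E(\rho,\rho')=D(u_\rho,u_{\rho'})=\rho(u_{\rho'})$, and write $D(u)=D(u,u)$ and $E(\rho)=E(\rho,\rho)$. Expanding $D(u_\rho-v)\ge0$ gives Dirichlet's principle,
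\begin{equation}\label{Dir}
E(\rho)\ge2\rho(v)-D(v)\;,\qquad\text{with equality for }v=u_\rho\;.
\end{equation}

Following Onsager \cite{O}, we smear each dipole over a small ball. Let $\chi\ge0$ be smooth, radial, supported in $|z|\le1/4$, and normalized by $\int\chi(z)e^{\eps z_1}dz=1$. Then
\begin{equation}\label{mean}
(\chi*u)(x)=u(x)\qquad\text{if $\Delta u=\eps^2u$ near the ball $|z-x|\le1/4$}\;.
\end{equation}
Indeed, the smooth radial solutions of this equation form a one-dimensional space, so the spherical average of $u(x+z)$ is $u(x)$ times that of $e^{\eps z_1}$. Define
\[
\rho_S=-\sum_xS_x\cdot\nabla\chi(\cdot-x)\;,\qquad\text{so that}\qquad\rho_S(v)=\sum_xS_x\cdot\nabla(\chi*v)(x)\;.
\]
The potential of $\rho_S$ is its convolution with the periodization of $Y$. Hence $E(\rho_S)$ is given by \eqref{H} with $Y$ replaced by $\chi*\chi*Y$ and with the term $z=0$ included. By \eqref{mean}, $\chi*\chi*Y=Y$ for $|z|>1/2$. Since $\chi*\chi*Y$ is smooth and radial, its Hessian at $0$ is a multiple of the identity. Therefore
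\begin{equation}\label{HE}
E(\rho_S)=H_\Lambda(S)+c\sum_x|S_x|^2
\end{equation}
for a constant $c$. For unit spins the last term does not affect the Gibbs measure.

\subsection{Reflection positivity and Gaussian domination.}

In this subsection we prove that, for every wall charge $g$,
\begin{equation}\label{GD}
Z(g):=\int e^{-\beta E(\rho_S+g)}\,dS\ \le\ Z(0)\;.
\end{equation}

Every wall lies in a {\it mirror}, by which we mean a pair of planes $z_i=m+\frac12$ and $z_i=m+\frac12+L$ with $m\in\ZZ$. The mirror cuts $\TT$ into two closed halves $\TT_\pm$, exchanged by a reflection $r$. Let $\theta\rho$ be the image charge, with the opposite sign: $(\theta\rho)(v)=-\rho(v\circ r)$. Its potential is $-u_\rho\circ r$, so $\theta$ is an involution preserving $E$. It sends a dipole at $x$ to a dipole at $rx$ with all components but the $i$-th reversed, an operation that preserves the uniform measure on the sphere. The reason for using wall charges is that {\it a charge lying on the mirror cancels its own image.}

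Reflection positivity is the inequality
\begin{equation}\label{RP}
-E(a,\theta a)\ge0\qquad\text{for every charge $a$ carried by $\TT_+$}\;.
\end{equation}
We prove it by the classical comparison of Dirichlet and Neumann energies \cite{GJ,JR}. The potential $u$ of $a+\theta a$ is odd under $r$, so its trace on the mirror vanishes. Thus the function $v$ equal to $\pm u$ on $\TT_\pm$ belongs to $H^1(\TT)$, and $D(v)=D(u)$. By \eqref{Dir},
\[
E(a-\theta a)\ge2(a-\theta a)(v)-D(v)=2(a+\theta a)(u)-D(u)=E(a+\theta a)\;,
\]
which is \eqref{RP}.

Now let $g_1,g_2$ be wall charges carried by $\TT_+$, and let $S,S'$ range over spin configurations in $\Lambda\cap\TT_+$. For $k,l\in\{1,2\}$,
\[
Z(g_k+\theta g_l)=\iint e^{-\beta E(a)}\,e^{-\beta E(b)}\,e^{-2\beta E(a,\theta b)}\,dS\,dS'\;,\qquad a=\rho_S+g_k\;,\quad b=\rho_{S'}+g_l\;.
\]
The charges $a,b$ span a finite-dimensional space. On it, the symmetric form $-E(a,\theta b)$ is nonnegative by \eqref{RP}, so it is a finite sum $\sum_\nu\ell_\nu(a)\ell_\nu(b)$ with $\ell_\nu$ real and linear. Expanding the last exponential in its uniformly convergent power series, as in \cite{FILS}, we get $Z(g_k+\theta g_l)=\sum_nF_n(g_k)F_n(g_l)$ with real $F_n$. By the Cauchy--Schwarz inequality,
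\begin{equation}\label{CS}
Z(g_1+\theta g_2)^2\le Z(g_1+\theta g_1)\,Z(g_2+\theta g_2)\;.
\end{equation}

We deduce \eqref{GD} by the usual extremal argument \cite{DLS,B}. The maps $\theta$ of all the mirrors generate a finite group. Call a {\it piece} any image, under this group, of the restriction of $g$ to one wall. Consider the wall charges whose restriction to each wall is zero or a piece. They form a finite set containing $g$. Among the maximizers of $Z$ in this set, let $g^*$ have the fewest charged walls.

Suppose that $g^*\ne0$, and choose a mirror containing a charged wall. Write $g^*=g_1+\theta g_2$, with $g_1$ the restriction of $g^*$ to $\TT_+$. The charge $g_1+\theta g_1$ vanishes on the mirror, agrees with $g^*$ on the rest of $\TT_+$, and is invariant under $\theta$. The same holds for $g_2+\theta g_2$, with $\TT_-$ in place of $\TT_+$. So both belong to our set, and by \eqref{CS} both are maximizers. Let $n_\pm$ be the number of charged walls of $g^*$ that lie in $\TT_\pm$ but not in the mirror. The two new maximizers have $2n_+$ and $2n_-$ charged walls, while $g^*$ has more than $n_++n_-$. This contradicts the choice of $g^*$. Hence $g^*=0$, and \eqref{GD} is proved.

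\subsection{Infrared bound.}

Let $u$ be continuous on $\TT$, and suppose that its restriction to each cell is smooth and solves $\Delta u=\eps^2u$. By Green's formula, $u$ is the potential of a wall charge $g$, whose density on a wall is the sum of the outward normal derivatives of $u$ from the two adjacent cells. Using \eqref{mean},
\[
E(\rho_S+tg)=E(\rho_S)+2t\rho_S(u)+t^2D(u)\;,\qquad\rho_S(u)=\sum_xS_x\cdot\nabla u(x)\;.
\]
Thus \eqref{GD}, applied to $tg$ and $-tg$, gives $\langle\cosh(2\beta t\rho_S(u))\rangle\le e^{\beta t^2D(u)}$. At second order in $t$ this is
\begin{equation}\label{key}
\Big\langle\Big(\sum_xS_x\cdot\nabla u(x)\Big)^2\Big\rangle\le\frac{D(u)}{2\beta}\;.
\end{equation}

It remains to choose $u$. Fix $i,j\in\{1,\dots,d\}$, and let $\ve_i$ be the $i$-th coordinate vector. On the union of the two cells centered at $0$ and $\ve_i$, put
\begin{equation}\label{psi}
\psi(z)=\frac1N\,\sinh\!\Big(\kappa\big(1-|z_i-\tfrac12|\big)\Big)\prod_{l\ne i}w_l(z_l)\;,\qquad
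w_l(t)=\begin{cases}\sin2\pi t&\text{if }l=j\;,\\ \cos\pi t&\text{if }l\ne j\;,\end{cases}
\end{equation}
and put $\psi=0$ elsewhere. The positive constants $\kappa$ and $N$ are given by
\[
\begin{array}{lll}
\kappa^2=(d-1)\pi^2+\eps^2\;,\qquad&N=\kappa\cosh(\kappa/2)\qquad&\text{if }j=i\;,\\[2pt]
\kappa^2=(d+2)\pi^2+\eps^2\;,&N=2\pi\sinh(\kappa/2)\qquad&\text{if }j\ne i\;.
\end{array}
\]
The function $\psi$ is continuous, since it vanishes on the boundary of the union of the two cells. By the choice of $\kappa$, it solves $\Delta\psi=\eps^2\psi$ in each cell. By the choice of $N$, we have $\nabla\psi(0)=\ve_j$, while $\nabla\psi(\ve_i)$ is $-\ve_j$ if $j=i$ and $+\ve_j$ if $j\ne i$. These signs match the staggering \eqref{sigma}: in both cases,
\begin{equation}\label{bond}
s^j_x\sum_yS_y\cdot\nabla\psi(y-x)=\sigma^j_x-\sigma^j_{x+\ve_i}\;.
\end{equation}
The energy $K_{ij}(\eps):=D(\psi)=2^{1-d}N^{-2}\kappa\sinh2\kappa$ depends on $L$ only through $\eps$, and it is continuous and positive for $\eps\ge0$.

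Given real numbers $h_x$, take
\begin{equation}\label{u}
u=\sum_xh_x\,s^j_x\,\psi(\cdot-x)\;.
\end{equation}
At most two terms are nonzero in any cell, so $D(u)\le2K_{ij}\sum_xh_x^2$. Then \eqref{key} and \eqref{bond} give
\begin{equation}\label{grad}
\Big\langle\Big|\sum_xh_x\big(\sigma^j_x-\sigma^j_{x+\ve_i}\big)\Big|^2\Big\rangle\le\frac{K_{ij}}\beta\sum_x|h_x|^2\;.
\end{equation}
This extends to complex $h$ by adding the bounds for the real and imaginary parts.

We finish as for the nearest neighbor ferromagnet \cite{FSS}. For $p\in\Lambda^*=\frac\pi L\ZZ^d\cap(-\pi,\pi]^d$, let
\[
\hat\sigma_p=|\Lambda|^{-1/2}\sum_xe^{\ii p\cdot x}\sigma_x\;,\qquad\omega(p)=\sum_{i=1}^d|1-e^{\ii p_i}|^2\;,\qquad K(\eps)=\sum_{i,j=1}^dK_{ij}(\eps)\;.
\]
Taking $h_x=|\Lambda|^{-1/2}e^{\ii p\cdot x}$ in \eqref{grad} and summing over $i,j$ gives the infrared bound $\omega(p)\langle|\hat\sigma_p|^2\rangle\le K(\eps)/\beta$. Since $\sum_p|\hat\sigma_p|^2=|\Lambda|$,
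\begin{equation}\label{finite}
\frac1{|\Lambda|^2}\sum_{x,y}\langle\sigma_x\cdot\sigma_y\rangle=\frac{\langle|\hat\sigma_{p=0}|^2\rangle}{|\Lambda|}\ \ge\ 1-\frac{K(\eps_\Lambda)}{\beta}\,\frac1{|\Lambda|}\sum_{p\in\Lambda^*\setminus\{0\}}\frac1{\omega(p)}\;.
\end{equation}
We have $\omega(p)\ge4|p|^2/\pi^2$, and $|p|^{-2}$ is locally integrable for $d\ge3$. By dominated convergence the Riemann sum tends to the corresponding integral, and \eqref{LRO} follows with
\begin{equation}\label{betad}
\beta_d=K(0)\int_{[-\pi,\pi]^d}\frac{dp}{(2\pi)^d}\,\frac1{\omega(p)}\ <\ \infty\;.
\end{equation}
This proves Theorem 1. \hfill$\square$

\appendix
\section{The ground states and the Fr\"ohlich--Spencer conjecture}
\renewcommand{\theequation}{A.\arabic{equation}}

Here the $S_x$ are arbitrary vectors in $\RR^d$. Let $V\subset H^1(\TT)$ consist of the functions that vanish on all walls. The maximum of $2\rho_S(v)-D(v)$ over $v\in V$ is a sum of independent contributions from the cells. Each is a quadratic form in $S_x$ with cubic symmetry, so the maximum equals $c'\sum_x|S_x|^2$ for a constant $c'$. Put $e_0=c'-c$, with $c$ as in \eqref{HE}.

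Let $v$ be the maximizer and let $u$ be as in \eqref{u}. Then $D(u,v)=0$, because $u$ is the potential of a wall charge. Using $u+v$ as the trial function in \eqref{Dir}, we find
\[
H_\Lambda(S)-e_0\sum_x|S_x|^2\ \ge\ 2\sum_xh_x\big(\sigma^j_x-\sigma^j_{x+\ve_i}\big)-2K_{ij}\sum_xh_x^2\;.
\]
Choose $h_x=(\sigma^j_x-\sigma^j_{x+\ve_i})/(2K_{ij})$, multiply by $K_{ij}/K$, and sum over $i,j$. The result is
\begin{equation}\label{gap}
H_\Lambda(S)-e_0\sum_x|S_x|^2\ \ge\ \frac1{2K}\sum_x\sum_{i=1}^d|\sigma_x-\sigma_{x+\ve_i}|^2\;.
\end{equation}
If $\sigma$ is constant, then $\theta\rho_S=\rho_S$ for every mirror. The potential of $\rho_S$ then lies in $V$, so both sides of \eqref{gap} vanish. For unit spins, it follows that $e_0$ is the ground state energy per site and that the ground states are exactly the configurations with constant $\sigma$.

Finally, let $\hat W(p)=\sum_xe^{\ii p\cdot x}W(x)$, and let $\pi^{(j)}$ be the vector with components $\pi(1-\delta_{jl})$. In Fourier variables, \eqref{gap} reads
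\begin{equation}
\hat W(p)-e_0\ \ge\ \frac1{2K}\,\mathrm{diag}\Big(\omega(p-\pi^{(1)}),\dots,\omega(p-\pi^{(d)})\Big)\;,\qquad p\in\Lambda^*\;.
\end{equation}
So $\hat W(p)-e_0$ is singular exactly at the points $\pi^{(j)}$, and its lowest eigenvalue grows at least quadratically away from them, uniformly in the volume. This is Conjecture 7.9 of \cite{FS}, in the form stated and first proved in \cite{G}.

\end{document}
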